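# Deterministic maximal entanglement of light in every dimension from quantum holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A four-waveguide holonomy turns two photons into a maximally entangled pair of qutrits, and it has been conjectured that $N-1$ photons do the same in every dimension $N$. We show that this fails for all $N\ge4$, but that the goal is reached when the input Fock states are replaced by other single-mode states. First, for every $N$, the same chip converts a product input with mean photon number at most $12N$ into a state containing an *exactly* maximally entangled pair of $N$-level subsystems, without measurement or post-selection. Cascades of chips likewise produce exact absolutely maximally entangled states of any number of parties, whenever $N$ avoids finitely many prime factors. Second, the conjectured photon number is attained asymptotically. For any even number of waveguides, we construct a product input for which every half of the output approaches the uniform mixture of the lowest $N$ Fock levels of its modes. To leading order, passive optics therefore needs no more photons for maximal entanglement than an arbitrary nonlinear interaction does.

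---

*Introduction.*—Interference can entangle light beams that have never interacted. The Hong–Ou–Mandel effect [1] is the best-known instance, and nonclassical inputs are the resource behind it [2]. Teleportation and secret sharing, however, call for *maximal* entanglement, in which all Schmidt coefficients are equal. Linear optics usually reaches such states only probabilistically [3].

Bhattacharya and Raman [4] recently examined this problem for the holonomic chip of Ref. [5]. They identified its action on $N-1$ photons with a spin-$(N-1)/2$ rotation and obtained deterministic maximal entanglement for $N\le3$. They conjectured that tuning the holonomic phase would suffice in higher dimensions.

This Letter disproves that conjecture and then achieves its aim, with the same device, in every dimension. As in Ref. [4], each party holds one spatial mode and the input is unentangled.

Several other inputs have been studied. Squeezed vacua yield the largest entanglement entropy at a given energy (see Ref. [6]), but their Schmidt spectrum is geometric rather than flat. Superpositions of coherent states give nearly flat spectra when their components are well separated [7]. Ideal Gottesman–Kitaev–Preskill (GKP) grid states [8] yield Bell pairs of qubits [9], of even-dimensional qudits [10], and, at rational transmissivity, of more general subsystems [11]. The qubit case was recently demonstrated [12]. Ideal grid states have infinite energy, however, and their usual finite-energy versions give approximate pairs. Similarly, the multimode maximally entangled states of Refs. [13,14] are exact only at infinite energy, and Gaussian states of finite energy cannot maximize the entanglement across all cuts of four or more modes [15]. Here we obtain exactness at finite energy, and we determine the least photon number to leading order.

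*Our proposal.*—In the adiabatic, lossless limit, the chip acts on its east and west waveguides as [4]

$$
\hat U=\exp[-\phi(\hat a_E^\dagger\hat a_W-\hat a_E\hat a_W^\dagger)],\tag{1}
$$

where $\phi$ is the holonomic phase. All dark states have zero energy, so Eq. (1) also holds for superpositions of photon numbers. It is a beam splitter, which rotates the two mode amplitudes through the angle $\phi$. A cascade of at most $M(M-1)/2$ chips therefore realizes any rotation $O\in SO(M)$ of $M$ waveguides [16]. We propose to match phase-space lattices in the inputs to this rotation.

Let $\bar n$ be the total mean photon number. A pure state of $M$ systems with $N$ levels each is *absolutely maximally entangled*, or AME$(M,N)$, if every set of at most $M/2$ systems is maximally mixed [17]. For $M=2$ this is, up to local unitaries, $|\Phi_N\rangle=N^{-1/2}\sum_{j=0}^{N-1}|j,j\rangle$.

**Theorem 1 (The Exact Entanglement Theorem).** *For every $M\ge2$ there are positive integers $q_M$ and $C_M$ with the following property. For every $N\ge2$ coprime to $q_M$, there are a product input with $\bar n\le C_MN$, a cascade of chips, and a factorization $\mathbb C^N\otimes\mathcal K_i$ of each output mode, such that*

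$$
|\Psi\rangle_{\rm out}=|{\rm AME}(M,N)\rangle\otimes|\chi\rangle_{\mathcal K_1\cdots\mathcal K_M}.\tag{2}
$$

*One can take $q_2=1$, $q_3=q_4=2$ and $q_5=q_6=6$. For $M=2$, one chip with $\sin\phi=N^{-1/2}$ suffices, with $\bar n\le12N$ for all $N$ and $\bar n\le3.7N$ for large $N$.*

The residual state $\chi$ is uncorrelated with the qudits and can be ignored. Some restriction on $N$ is unavoidable, since AME$(4,2)$ does not exist [18].

The second theorem removes both the residual state and the constant overhead as $N\to\infty$. Let $\tau_N=N^{-1}\sum_{n<N}|n\rangle\langle n|$ be the uniform mixture of the lowest $N$ Fock states.

**Theorem 2 (The Minimal Photon Number Theorem).** *For every even $M$ there is a constant $C$ such that, for all sufficiently large $N$, some product input $|f\rangle^{\otimes M}$ and some cascade satisfy*

$$
\bar n\le(1+CN^{-1/13})\,MN/2,\tag{3}
$$

*while the reduced state of every set $T$ of $M/2$ outputs obeys*

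$$
\|\rho_T-\tau_N^{\otimes M/2}\|_1\le CN^{-1/13},\qquad \|\rho_T\|_\infty\le N^{-M/2}.\tag{4}
$$

Both theorems are proved in the Supplemental Material. The End Matter shows that Theorem 1 is optimal up to a constant factor at fixed $M$, and that Theorem 2 is optimal including its leading constant.

*The entangling mechanism.*—Take $\tan\phi=1/\ell$, with $\ell$ a large integer, and use units in which one quantum state occupies unit phase-space area. The chip barely distorts a small wave packet, but it moves the centers of two packets according to

$$
\sqrt{\ell^2+1}\,(n,\,n')\longmapsto(\ell n-n',\ \ell n'+n),\qquad n,n'\in\mathbb Z^2.\tag{5}
$$

Let each input be an equal superposition over an $\ell\times\ell$ block of labels. Each output coordinate is then a two-digit number in base $\ell$, so either output alone determines both $n$ and $n'$. The output is close to a sum of $\ell^4$ equally weighted Schmidt terms.

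These terms fill a square, whereas the lowest Fock levels fill a disk. Simply enlarging the block to a disk destroys the uniqueness of the digits. We instead assemble the disk from $k^2$ square cells and populate each cell with a different residue class modulo $k$. The coarse position of one output reveals the cell of $n$. Its residue then reveals the cell of $n'$, and uniqueness is restored. The same argument handles all balanced cuts of $M$ waveguides at once.

*The holonomic chip as an entangler.*—For $M=2$, Eq. (4) gives at least $\log_2N$ ebits. It also implies that the output approaches a maximally entangled state on the levels $0,\dots,N-1$ of each waveguide, which are the local spaces of Ref. [4].

Moreover, $\|\rho_E\|_\infty\le1/N$ is Nielsen's condition [19] for obtaining $\Phi_N$ exactly and with certainty by local operations and classical communication. The least photon number for that task, over all pure product inputs and phases, is therefore

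$$
\bar n_{\min}(N)=(1+o(1))\,N.\tag{6}
$$

Gaussian inputs need twice as many photons. A pure two-mode Gaussian state has $\|\rho_E\|_\infty=1/(n_{\rm th}+1)$, where the thermal occupation $n_{\rm th}$ is at most the mean photon number of either mode. Hence it needs $\bar n\ge2(N-1)$.

*Constructing exactly entangled states.*—Theorem 1 starts from a lattice matching of the kind used by Wang and Jiang [11]. We superpose displaced ideal grid states with an amplitude that vanishes outside a disk of radius $r$. It is known that sufficiently small shifts cause no logical error [8,20], and that modular variables split a mode into a logical and a residual subsystem [21,22].

The energy cost is of order $r^{-2}$, so all the lattices must be kept free of short vectors. We arrange this for every $N$, with $r$ of order $N^{-1/2}$. For more parties, one further rotation applied to the halves of several pairs produces a maximum-distance-separable code, and hence an AME state [23]. For example, three chips give AME$(4,N)$ for every odd $N$.

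*Outlook and conclusions.*—The limitation to qutrits comes from the choice of inputs, and not from the holonomy. For $N\ge10$, the two-party protocol of Theorem 1 needs a phase below the $0.33$ rad already realized [4,5].

Our theorems concern the ideal transformation (1), and we have not analyzed loss or diabatic leakage. The inputs are non-Gaussian, share a phase reference, and must be prepared separately. Transferring the subsystems in Eq. (2) to other carriers would take further local operations. The convergence in Theorem 2 is slow, and we do not claim that its exponent is optimal. Whether Eq. (2) can hold exactly with $\bar n=(1+o(1))MN/2$ remains open.

## End Matter

*The least possible photon number.*—If a mode has $\|\rho\|_\infty\le1/N$, each photon number has probability at most $1/N$. Its mean is then at least $(N-1)/2$, with equality only for the uniform distribution on $0,\dots,N-1$. Every state of the form (2), however it is prepared, thus has

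$$
\bar n\ge M(N-1)/2.\tag{7}
$$

Testing the first inequality of Eq. (4) against the bounded observable $\min(\hat n,N)$ gives the same bound up to a factor $1-O(N^{-1/13})$.

Nielsen's condition is necessary for conversion to $\Phi_N$, which gives the lower bound in Eq. (6). It remains sufficient at infinite Schmidt rank. Given Schmidt weights $\lambda_i\le1/N$, lay intervals of lengths $N\lambda_i$ end to end. For $y\in[0,1)$, the points $y,y+1,\dots,y+N-1$ select a set $I_y$ of $N$ distinct indices. The operators $\sum_{i\in I_y}(N\lambda_i)^{-1/2}|i\rangle\langle i|$, with measure $dy$, form a local measurement. Every outcome leaves a flat spectrum of rank $N$.

*Failure of the Fock-state conjecture.*—**Proposition.** *A pure product input with $\bar n=N-1\ge1$ can give $\|\rho_E\|_\infty\le1/N$ under Eq. (1) only if $N=2$ or $3$.*

*Proof.*—Equality in Eq. (7) makes both output photon distributions uniform on $0,\dots,N-1$. The inputs therefore have highest occupied levels $n_1$ and $n_2$. The output is entangled, so $\sin2\phi\ne0$, and its amplitude on $|n_1+n_2,0\rangle$ is nonzero. Thus $n_1+n_2\le N-1=\bar n$, which forces the input to be $|n_1,n_2\rangle$.

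Put $j=(N-1)/2$, $m=(n_1-n_2)/2$, $J=j(j+1)$, and

$$
t_1(m)=m,\quad t_2(m)=3m^2-J,\quad t_4(m)=35m^4-(30J-25)m^2+3J^2-6J.
$$

The operator $t_r(\hat J_z)$ is the zero component of a rank-$r$ spherical tensor [24]. Its output expectation value is therefore $P_r(\cos2\phi)\,t_r(m)$, where $P_r$ is a Legendre polynomial. It is also traceless, so uniformity makes this value vanish.

For $r=1$ we find $m=0$ or $\cos2\phi=0$.

- If $m=0$, then $r=2$ gives $\cos^22\phi=1/3$, where $P_4=-7/18$. Hence $t_4=3J(J-2)=0$, and $N=3$.
- If $\cos2\phi=0$, then $r=2$ gives $m^2=J/3$, and $P_4=3/8$. Hence $t_4=-7J(4J-3)/9=0$, and $N=2$. ∎

---

# Supplemental Material

## S1. Preliminaries and Notation

We use $\hat p=-(i/2\pi)\partial_x$ and $\hat a=\sqrt\pi(\hat x+i\hat p)$, so that $\hat n+\frac12=\pi(\hat x^2+\hat p^2)$. For $z\in\mathbb R^2$, the displacement $D(z)=\exp[2\pi i(z_2\hat x-z_1\hat p)]$ shifts $\hat a$ by an amount $\alpha$ with $|\alpha|^2=\pi|z|^2$. It satisfies

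$$
D(z)D(z')=e^{-i\pi z\wedge z'}D(z+z'),\qquad z\wedge z'=z_1z_2'-z_2z_1'.\tag{S1}
$$

For $M$ modes, $z\in(\mathbb R^2)^M$, the form $\wedge$ is summed over modes, and matrices act on the mode index. A cascade acts as

$$
(U_O\psi)(x)=\psi(O^{\mathsf T}x),\qquad U_OD(z)U_O^\dagger=D(Oz).\tag{S2}
$$

For a planar lattice $\Gamma$, let $\mu(\Gamma)$ be the length of its shortest nonzero vector, and let $\Gamma^*=\{v:v\wedge\Gamma\subset\mathbb Z\}$. If its cell area is $1/K$, then $\Gamma^*=K\Gamma$.

We use the following fact twice. Finitely many polynomials, none identically zero on $SO(m)$, are simultaneously nonzero at some rational point of $SO(m)$. Indeed, their zero sets are nowhere dense in this connected analytic manifold, and the Cayley transform shows that rational points are dense.

## S2. Derivation of the Exact Entanglement Theorem

### A. Grid States with Bounded Shifts

A lattice $\Lambda$ of unit cell area has an ideal grid state $|\Lambda\rangle$, with $D(v)|\Lambda\rangle=\pm|\Lambda\rangle$ for $v\in\Lambda$. For $\mathbb Z^2$ this is $\sum_n\delta(x-n)$, and other lattices follow by a Gaussian unitary. The Zak representation [25]

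$$
b\longmapsto\int b(u)D(u)|\Lambda\rangle\,d^2u
$$

is unitary from $L^2$ of any fundamental cell onto $L^2(\mathbb R)$. By Eq. (S1), $D(v)$ multiplies $b$ by $\pm e^{-2\pi i\,v\wedge u}$ for $v\in\Lambda$. Differentiating Eq. (S1) gives, for $b$ supported inside the cell,

$$
\hat x=\frac{u_1}2+\frac{i}{2\pi}\partial_{u_2},\qquad \hat p=\frac{u_2}2-\frac{i}{2\pi}\partial_{u_1}.
$$

For $2r<\mu(\Lambda)$, define $f_{\Lambda,r}$ by the normalized real amplitude $b\propto J_0(j_0|u|/r)$ on $|u|<r$, and $b=0$ elsewhere. Here $j_0\approx2.405$ is the first zero of the Bessel function $J_0$, so $\|\nabla b\|^2=j_0^2/r^2$. Since $\mu(\Lambda)^2\le2/\sqrt3$,

$$
\langle\hat n\rangle=\frac{\|\nabla b\|^2}{4\pi}+\frac\pi4\int|u|^2b^2\,d^2u-\frac12\le\frac{j_0^2}{4\pi r^2}.\tag{S3}
$$

**Lemma 1.**—*Let $\Psi=U_O\bigotimes_jf_{\Lambda_j,r}$ and $\mathcal L=O(\bigoplus_j\Lambda_j)$. Suppose that planar lattices $\Gamma_i$ satisfy*

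$$
\mathcal L\subset\bigoplus_i\Gamma_i,\qquad r\sum_j|O_{ij}|\le\mu(\Gamma_i)/2.
$$

*Then there are unitaries $W_i(\gamma)$, $\gamma\in\Gamma_i$, acting on mode $i$ alone, which obey Eq. (S1), equal $\pm1$ for $\gamma\in\Gamma_i^*$, and satisfy*

$$
\bigotimes_iW_i(v_i)\,\Psi=\pm\Psi\qquad\text{for all }v\in\mathcal L.
$$

*Proof.*—Transport the product Zak representation through $U_O$, and put $e=Ou$. For $v\in\mathcal L$, the operator $D(v)$ is multiplication by $\pm e^{-2\pi i\,v\wedge e}$.

The lattice $\mathcal L$ is self-dual, so $\bigoplus_i\Gamma_i^*\subset\mathcal L$. The commuting *local* unitaries $D_i(v)$, $v\in\Gamma_i^*$, therefore determine $e_i$ modulo $\Gamma_i$. Let $\hat e_i$ be the representative of $e_i$ in the Voronoi cell of $\Gamma_i$. As a function of these unitaries, it acts on mode $i$ alone and commutes with $D_i(\gamma)$ for every $\gamma\in\Gamma_i$. Define

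$$
W_i(\gamma)=D_i(\gamma)\,e^{2\pi i\,\gamma\wedge\hat e_i}.
$$

The first two properties follow at once. On the support of $\Psi$ we have $|e_i|<\mu(\Gamma_i)/2$, and so $\hat e_i=e_i$. Thus $\bigotimes_iW_i(v_i)\Psi=D(v)e^{2\pi i\,v\wedge e}\Psi=\pm\Psi$. ∎

### B. Lattices for One Chip

Put $s=\sin\phi=N^{-1/2}$ and $c=\cos\phi=s\sqrt{N-1}$. For an integer $t\ge0$, let $\Lambda'$ be generated by $(t,1)$ and $(N-1,0)$. Choose the unit-area input lattices

$$
\Lambda_E=\mathbb Z^2,\qquad \Lambda_W=\Lambda'/\sqrt{N-1}.
$$

Because $(N-1)\mathbb Z^2\subset\Lambda'\subset\mathbb Z^2$, all $v\in\Lambda_E$ and $w\in\Lambda_W$ satisfy

$$
cv-sw\in\Gamma_E:=s\Lambda_W,\qquad sv+cw\in\Gamma_W:=s\Lambda_E.\tag{S4}
$$

Both output lattices have cell area $1/N$.

A nonzero vector of $\Lambda'$ is either a multiple of $(t,1)$ or has length at least $(N-1)/\sqrt{t^2+1}$. With $\kappa=(t^2+1)/(N-1)$, both input lattices therefore have $\mu^2\ge\mu_0^2:=\min(\kappa,1/\kappa)$. The ratios of consecutive values of $t^2+1$ are at most $5/2$ and tend to $1$. We can thus choose $t$ so that

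$$
\mu_0^2\ge\sqrt{2/5},\qquad \mu_0\to1\ \text{ as }N\to\infty.\tag{S5}
$$

Fix a basis $w_1,w_2$ of $\Lambda_W$ with $w_1\wedge w_2=1$. Put $\gamma_a=sw_a\in\Gamma_E$ and $\gamma_a'=-cw_a\in\Gamma_W$.

### C. The Cascade and Its Photon Number

Let $m=\lceil M/2\rceil$ and $m'=\lfloor M/2\rfloor$. Choose an integer $m\times m$ matrix $P$ with $P/\sqrt d\in SO(m)$, for some integer $d$, and with all square minors nonzero. Each minor is nonzero at some signed permutation in $SO(m)$, so Sec. S1 supplies such a matrix after denominators are cleared.

Let $q_M$ be the product of the primes that divide a minor of $P$. The values stated in Theorem 1 come from

$$
P=(1),\qquad\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix}.
$$

Since $(\det P)^2=d^m$, any $N$ coprime to $q_M$ is coprime to $d$.

Run $m'$ chips as in Sec. B. If $M$ is odd, add an $m$th east mode, whose input lattice is generated by $\gamma_1$ and $N\gamma_2$. Then apply $P/\sqrt d$ to the $m$ east modes. By Eq. (S4), Lemma 1 applies with $\Gamma_i=\Gamma_E/\sqrt d$ on the east modes, $\Gamma_i=\Gamma_W$ on the west modes, and

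$$
r=\frac{s\mu_0}{2\sqrt{md}\,(c+s)}.
$$

Equations (S3) and (S5) give

$$
\bar n\le\frac{Mmd\,j_0^2}{\pi\mu_0^2}\bigl(N+2\sqrt{N-1}\bigr)\le6Mmd\,N.
$$

For $M=2$ this is at most $12N$, and the middle expression is asymptotic to $(2j_0^2/\pi)N<3.7N$.

### D. The Encoded State

On the east and west modes, respectively, define

$$
X_i=W_i(\sqrt d\,\gamma_1),\quad Z_i=W_i(\sqrt d\,\gamma_2);\qquad X_j'=W_j(d\gamma_1'),\quad Z_j'=W_j(d\gamma_2').
$$

Their $N$th powers are $\pm1$ by Lemma 1. Their commutation phases, $e^{-2\pi id/N}$ and $e^{2\pi id^2/N}$, are primitive $N$th roots of unity. Each pair thus generates a full $N\times N$ matrix algebra. This defines the factorization $\mathbb C^N\otimes\mathcal K_i$, on whose first factor the pair acts as generalized Pauli operators.

Apply Lemma 1 to the images of $-dw_1$ and $-dw_2$, placed in the $j$th west input. It shows that $\Psi$ is an eigenvector of

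$$
X_j'\prod_iX_i^{P_{ij}}\quad\text{and}\quad Z_j'\prod_iZ_i^{P_{ij}},\qquad j\le m'.
$$

For odd $M$, the vector $d\gamma_1$ in the extra input adds $\prod_iX_i^{P_{im}}$. As $P$ is invertible modulo $N$, these $M$ operators generate $N^M$ Pauli operators that are distinct up to phase. Each has an expectation value of modulus one.

The purity of the $M$ qudits is $N^{-M}\sum_G|\langle G\rangle|^2$, summed over all Pauli operators $G$ modulo phases. It cannot exceed one. Hence the qudits are in a pure state, $\Psi$ factorizes, and all other Pauli expectation values vanish.

Finally, suppose that $x\in\mathbb Z_N^m$ has $p\ge1$ nonzero entries. Then $Px$ has at most $p-1$ zero entries, because every $p\times p$ submatrix is invertible modulo $N$. So $(x,Px)$ has at least $m+1$ nonzero entries. For odd $M$, at most one of them belongs to the absent west mode. Every nontrivial Pauli operator with nonzero expectation value therefore acts on more than $\lfloor M/2\rfloor$ qudits, and the state is AME. ∎

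## S3. Derivation of the Minimal Photon Number Theorem

Throughout this section, $M$ is even, $N$ is large, and $\varepsilon=N^{-1/13}$. Implied constants depend only on $M$.

### A. Choice of the Rotation

We need an antisymmetric integer matrix $A$ with $A^2=-\lambda I$, $\lambda>0$, whose blocks $A_{T,T^c}$ are nonsingular whenever $|T|=M/2$. Let $A_0$ be a direct sum of blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For each $T$, the polynomial $\det(QA_0Q^{\mathsf T})_{T,T^c}$ is nonzero at a signed permutation $Q\in SO(M)$ that pairs $T$ with $T^c$. Take a rational $Q$ from Sec. S1 and clear the denominators of $QA_0Q^{\mathsf T}$. Put

$$
q=\prod_T|\det A_{T,T^c}|,\qquad g_0=\lceil2\sqrt{M\lambda}\,\rceil.
$$

Choose an integer $k=N^{1/12}+O(1)$ coprime to $q$. Let $\ell>g_0k$ be the least integer with

$$
\gcd(\ell^2+\lambda,q)=1,\qquad K:=k^4(\ell-g_0k)^4\ge(1+\varepsilon)N.
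$$

For each prime dividing $q$, one of the residues $\ell\equiv0,1$ is admissible. The first condition thus holds on a whole residue class modulo $q$, and

$$
\ell\sim k^2,\qquad K=(1+O(\varepsilon))N,\qquad(k\ell)^4=(1+O(\varepsilon))N.\tag{S6}
$$

The rotation is

$$
O=\frac{\ell I+A}{\sqrt{\ell^2+\lambda}}=e^{\phi A/\sqrt\lambda},\qquad\tan\phi=\sqrt\lambda/\ell.
$$

### B. Choice of the Phase-Space Sites

At least $k^2$ unit lattice squares meet the centered disk of radius $k/\sqrt\pi$. All of them lie within the radius $R=k/\sqrt\pi+\sqrt2\le k$. Select $k^2$ of them, and label their lower left corners $c_\beta$ by $\beta\in\{0,\dots,k-1\}^2$. Define the cells

$$
S_\beta=k\ell\,c_\beta+\beta+k\{0,\dots,\ell-g_0k-1\}^2,\qquad S=\bigcup_\beta S_\beta.
$$

Then $|S|^2=K$, and $|n|\le k\ell R$ on $S$. With $g=g_0k^2$, three properties are immediate:

(a) Two points of $S$ lie in the same cell if and only if they are congruent modulo $k$.

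(b) Points in different cells have sup-distance greater than $g$.

(c) Points in the same cell have sup-distance less than $k\ell-g$.

For $n\in S^M$, let $Y(n)=(\ell I+A)n\in(\mathbb Z^2)^M$.

**Lemma 2.**—*For every $T$ of size $M/2$, the components $Y_T(n)$ determine $n$.*

*Proof.*—Suppose that $Y_T(n)=Y_T(n')$. Put $\nu=n-n'$ and $w=(\ell I+A)\nu/(\ell^2+\lambda)$. Then

$$
w_T=0,\qquad\nu=\ell w-Aw,\qquad\nu_T=-A_{T,T^c}w_{T^c}.
$$

Both $qw$ and $(\ell^2+\lambda)w$ are integral, so $w$ is integral. Also $|w|\le|\nu|/\ell\le2\sqrt M k^2$, and so $|Aw|=\sqrt\lambda\,|w|\le g$.

In particular $|\nu_T|\le g$, and (b) and (a) give $\nu_T\equiv0\pmod k$. The block $A_{T,T^c}$ is invertible modulo $k$, so $w\equiv0$ and hence $\nu\equiv0\pmod k$. Now (a) and (c) give $\|\nu\|_\infty<k\ell-g$. If $w$ were nonzero, we would have $\|\nu\|_\infty\ge\ell\|w\|_\infty-g\ge k\ell-g$. Hence $w=0$ and $n=n'$. ∎

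### C. The Wave Packets

We use a standard smooth window [26]. Let $\sigma=\sqrt{1+1/k}$ and $\eta=\sigma-1/\sigma$. Fix a smooth nondecreasing function $\vartheta$ that equals $0$ on $(-\infty,0]$ and $\pi/2$ on $[1,\infty)$. Set

$$
h(x)=\sqrt\sigma\,\sin\vartheta\!\left(\frac x\eta\right)\cos\vartheta\!\left(\frac{x-1/\sigma}\eta\right).
$$

This function is supported in $[0,\sigma]$, and $\sum_jh(x+j/\sigma)^2=\sigma$. The packets $h_Y=D(\sigma Y)h$, $Y\in\mathbb Z^2$, are therefore orthonormal. For $p\ge1$, the derivative $h^{(p)}$ is $O(k^p)$ and is supported on a set of length $O(1/k)$.

Before normalization, our input state is

$$
f=|S|^{-1/2}\sum_{n\in S}D\bigl(\sigma\sqrt{\ell^2+\lambda}\;n\bigr)h.
$$

Write $H=h^{\otimes M}$ and $\delta=U_OH-H$. By Eq. (S2), the output is exactly $\Psi_0+\Psi_1$, where

$$
\Psi_0=K^{-M/4}\sum_{n\in S^M}D(\sigma Y(n))H,\qquad\Psi_1=K^{-M/4}\sum_{n\in S^M}D(\sigma Y(n))\delta.
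$$

Lemma 2, applied to $T$ and to $T^c$, shows that $\Psi_0$ is a unit vector with $K^{M/2}$ equal Schmidt coefficients across every balanced cut. Let $\|\cdot\|_T$ denote the largest Schmidt coefficient across such a cut. It is an operator norm.

**Lemma 3.**—*There is a $\theta=O(k^{-1}\log^{M-1}k)=o(\varepsilon)$ such that $\|\Psi_1\|\le\theta$ and $\|\Psi_1\|_T\le\theta K^{-M/4}$.*

*Proof.*—Let $B=\sqrt{2M}$. For any bounded function $F$ supported in $[-B,B]^m$,

$$
\Bigl\|\sum_Yc_YD(\sigma Y)F\Bigr\|\le(2B+1)^m\,\|F\|_\infty\,\|c\|_2.\tag{S7}
$$

To see this, note that at most $(2B+1)^m$ position translates overlap at any point. For each translate, Parseval's identity bounds the squared norm of the sum over momenta by $(2B+1)^m\|F\|_\infty^2$ times the sum of its squared coefficients. The Cauchy–Schwarz inequality gives Eq. (S7).

Let $\|F\|_{\mathcal F}$ be the $L^1$ norm of the Fourier transform of $F$. It is invariant under rotations. Integration by parts bounds the transforms of $h$ and $xh$ by a constant times $\min(1,|\omega|^{-1},k^2|\omega|^{-3})$. Hence

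$$
\|h\|_{\mathcal F},\ \|xh\|_{\mathcal F}=O(\log k),\qquad\|h'\|_{\mathcal F}=O(k).
$$

The function $\delta$ is an integral, over angles from $0$ to $\phi$, of rotated copies of $-\lambda^{-1/2}\sum_{i\ne j}A_{ij}x_j\partial_iH$. Since $\phi=O(k^{-2})$,

$$
\|\delta\|_\infty\le\|\delta\|_{\mathcal F}=O(k^{-1}\log^{M-1}k).\tag{S8}
$$

As $\delta$ is supported in $[-B,B]^M$, Eq. (S7) proves the first claim.

For the second, expand $\delta$ as a Fourier integral of plane waves restricted to this cube. Each restricted wave factorizes as $F_T\otimes F_{T^c}$, with both factors bounded by one. Its contribution is proportional to

$$
\sum_nD(\sigma Y_T(n))F_T\otimes D(\sigma Y_{T^c}(n))F_{T^c}.
$$

As an operator across the cut, this is $V_TV_{T^c}^{\mathsf T}$, where the columns of $V_T$ are the vectors $D(\sigma Y_T(n))F_T$. No site repeats, by Lemma 2, so Eq. (S7) gives $\|V_T\|,\|V_{T^c}\|\le(2B+1)^{M/2}$. Integrating over the plane waves and using Eq. (S8) completes the proof. ∎

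### D. The Reduced States

After the output is normalized, Lemma 3 and $K\ge(1+\varepsilon)N$ give

$$
\|\rho_T\|_\infty\le\Bigl(\frac{1+\theta}{1-\theta}\Bigr)^2K^{-M/2}\le N^{-M/2}.
$$

This is the second part of Eq. (4). Lemma 3 also gives $\|\rho_T-\rho_T^0\|_1=O(\theta)$, where $\rho_T^0$ is the reduced state of $\Psi_0$.

Every occupied site has $Y_i=\ell n_i+O(k^2\ell)$. By Eq. (S6), its displacement amplitude obeys

$$
|\alpha|^2=\pi\sigma^2|Y_i|^2\le(1+O(1/k))(k\ell)^4=(1+O(\varepsilon))N.
$$

The derivative bounds on $h$ give

$$
\|(\hat n-|\alpha|^2)h_{Y_i}\|=\|(\hat n+\alpha\hat a^\dagger+\alpha^*\hat a)h\|=O(k^{3/2}+\sqrt{Nk}).
$$

Choose an integer $N'=(1+O(\varepsilon))N$ that exceeds every such $|\alpha|^2$ by at least $\varepsilon N$. By Chebyshev's inequality, each occupied packet has weight $O(k/(\varepsilon^2N))=O(\varepsilon^2)$ on photon numbers $N'$ and above.

Let $\Pi$ project onto the states with fewer than $N'$ photons in each mode of $T$. Then $\mathrm{Tr}(\Pi\rho_T^0)=1-O(\varepsilon^2)$, and so $\|\rho_T^0-\Pi\rho_T^0\Pi\|_1=O(\varepsilon)$. Moreover,

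$$
0\le\Pi\rho_T^0\Pi\le K^{-M/2}\Pi.
$$

Both operators have trace $1+O(\varepsilon)$, so they differ by $O(\varepsilon)$ in trace norm. Finally, $K$ and $N'$ both equal $(1+O(\varepsilon))N$, so $\|K^{-M/2}\Pi-\tau_N^{\otimes M/2}\|_1=O(\varepsilon)$. This proves the first part of Eq. (4).

### E. The Photon Number

The mean of $|y|^2$ over the $k^2$ selected unit squares is at most $k^{-2}\int_{|y|\le R}|y|^2d^2y=\pi R^4/(2k^2)$. All cells contain equally many points. The root-mean-square of $|n|/(k\ell)$ over $S$ is therefore at most $k/\sqrt{2\pi}+O(1)$. It follows that the mean of $\pi\sigma^2|Y_i(n)|^2$ over $S^M$ is at most $(1+O(\varepsilon))N/2$.

With $\alpha_i$ the displacement amplitude of mode $i$, write

$$
\hat a_iD(\sigma Y)(H+\delta)=\alpha_iD(\sigma Y)H+\alpha_iD(\sigma Y)\delta+D(\sigma Y)\,\hat a_iU_OH,
$$

and sum over the occupied sites with weight $K^{-M/4}$. The first sum is evaluated by orthonormality. The second has norm $o(\varepsilon\sqrt N)$, by Eqs. (S7) and (S8). The third has norm $O(k)$ by Eq. (S7), since $\|\hat a_iU_OH\|_\infty=O(k)$. Thus

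$$
\|\hat a_i(\Psi_0+\Psi_1)\|\le(1+O(\varepsilon))\sqrt{N/2}.
$$

Normalizing and summing over the $M$ modes gives Eq. (3), because the cascade conserves photon number. ∎

## References

[1] C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. **59**, 2044 (1987).

[2] M. S. Kim, W. Son, V. Bužek, and P. L. Knight, Phys. Rev. A **65**, 032323 (2002).

[3] S. Stanisic, N. Linden, A. Montanaro, and P. S. Turner, arXiv:1702.05209.

[4] A. Bhattacharya and C. Raman, *Deterministic photonic entanglement arising from non-Abelian quantum holonomy*, arXiv:2407.20368.

[5] V. Neef *et al.*, Nat. Phys. **19**, 30 (2023).

[6] A. Hertz, N. J. Cerf, and S. De Bièvre, arXiv:2004.11782.

[7] S. J. van Enk, Phys. Rev. Lett. **91**, 017902 (2003).

[8] D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

[9] B. W. Walshe, B. Q. Baragiola, R. N. Alexander, and N. C. Menicucci, arXiv:2008.12791.

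[10] F. Schmidt and P. van Loock, arXiv:2110.05315.

[11] Z. Wang and L. Jiang, arXiv:2401.16781.

[12] M. Fontboté-Schmidt *et al.*, arXiv:2605.08009.

[13] J. Zhang, G. Adesso, C. Xie, and K. Peng, Phys. Rev. Lett. **103**, 070501 (2009).

[14] J. I. Kwon, A. J. Brady, and V. V. Albert, arXiv:2503.15698.

[15] P. Facchi, G. Florio, C. Lupo, S. Mancini, and S. Pascazio, Phys. Rev. A **80**, 062311 (2009).

[16] M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).

[17] W. Helwig, W. Cui, J. I. Latorre, A. Riera, and H.-K. Lo, Phys. Rev. A **86**, 052335 (2012).

[18] A. Higuchi and A. Sudbery, Phys. Lett. A **273**, 213 (2000).

[19] M. A. Nielsen, Phys. Rev. Lett. **83**, 436 (1999).

[20] S. Glancy and E. Knill, Phys. Rev. A **73**, 012325 (2006).

[21] A. Ketterer, A. Keller, S. P. Walborn, T. Coudreau, and P. Milman, Phys. Rev. A **94**, 022325 (2016).

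[22] G. Pantaleoni, B. Q. Baragiola, and N. C. Menicucci, Phys. Rev. A **107**, 062611 (2023); M. H. Shaw, A. C. Doherty, and A. L. Grimsmo, PRX Quantum **5**, 010331 (2024).

[23] W. Helwig and W. Cui, arXiv:1306.2536.

[24] K. W. H. Stevens, Proc. Phys. Soc. A **65**, 209 (1952).

[25] J. Zak, Phys. Rev. Lett. **19**, 1385 (1967).

[26] I. Daubechies, A. Grossmann, and Y. Meyer, J. Math. Phys. **27**, 1271 (1986).
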